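\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\veps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\given}{\,|\,}

\title{A short proof of the contraction rate for $p$--exponential series priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider series priors with $p$--exponential tails in Gaussian white noise, whose contraction rate was recently determined by Agapiou, Castillo and Egels. It is shown that their upper bound follows from the Cauchy--Schwarz inequality and one estimate of a product of one-dimensional integrals. The proof takes about a page, uses no general contraction theorem and treats all parameter values at once. The same estimate gives their matching lower bound in one further paragraph, now for every $p>0$. As applications, we recover adaptation in the regime $p\to0$ and extend the upper bound from tempered to standard posteriors.
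\end{abstract}

\noindent{\em Keywords:} posterior contraction, tempered posteriors, heavy tails, lower bounds, adaptation.

\section{Introduction}

A basic question in Bayesian nonparametrics is how much accuracy is lost when the prior is smoother than the unknown function. The answer depends on the tails of the prior. For Gaussian processes the loss is polynomial in the sample size \cite{vz08,ic08}. Better rates hold for series priors whose coefficients have tails of order $\exp(-|t|^p/p)$ with $1\le p<2$ \cite{adh}, and with polynomial tails the loss is only logarithmic \cite{ac}.

Recently, Agapiou, Castillo and Egels \cite{ace} connected these regimes. Their main theorem \cite[Theorem 1]{ace} gives a contraction rate for tempered posteriors for every $p>0$. Its proof bounds the prior mass of a ball and then applies a general theorem from \cite{ltcr}. The mass is estimated separately for undersmoothing and oversmoothing priors. High frequencies require a fourth-moment argument in the first case and an infinite product of tail probabilities in the second. The second case splits again at $p=2$, with a product lemma for each side. Sharpness \cite[Theorem 2]{ace} is proved by a different and longer argument, which locates the modes of the coordinate posteriors and bounds their spread, separately for $p<1$ and $p=1$. We know of no other proof of these results in this generality; see \cite{dfg} for related work on Laplace priors.

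The aim of this note is to obtain both bounds from a single estimate. In place of the mass of a ball around the true function $f_0$, we work with
\begin{equation}\label{Z}
Z:=\int e^{-n\|f-f_0\|_2^2}\,d\Pi(f).
\end{equation}
For a product prior $\Pi$ this integral factorises exactly. No event has to confine the infinitely many high frequencies, since Jensen's inequality bounds each of their factors through a second moment.

Several of the ideas are classical. Laplace transforms such as \eqref{Z} were used by Haussler and Opper \cite{ho} and underlie the resolvability bounds of Zhang \cite{zhang}. That tempered posteriors depend only on the local behaviour of the prior is known from \cite{wh,zhang,bpy}; a recent exponential bound of this type is in \cite{nwa}. Our Lemma \ref{lem:post} is an elementary variant of these results. It takes a square root, as in Walker \cite{walker}, and a negative moment of the marginal likelihood, as for instance in \cite{jiang}. Deducing lower bounds from small prior mass is the method of Castillo \cite{ic08}, based on \cite{bsw,gv07}. There it is implemented with Gaussian concentration functions, a technique reported not to extend to Besov priors \cite{giordano}. We replace that step by a count of coordinates. Finally, the frequency cut-off and the least favourable function are taken from \cite{ace}.

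The note makes three contributions.
\begin{enumerate}
\item We give a self-contained proof of Theorem 1 of \cite{ace} in full. Symmetry and the upper tail bound assumed there are replaced by a finite second moment.
\item We deduce the lower bound from the same two lemmas, without studying the shape of the posterior. This covers the range $1<p<2$ left open in \cite{ace}.
\item We show that these lemmas also give adaptation with varying tails, and the upper bound for the standard posterior for all $p>0$.
\end{enumerate}

{\em Tail conditions.} For $p>0$, we consider probability densities $h$ on $\mathbb R$ such that, for some $c_0,c_1>0$,
\begin{equation}\label{H}
h(t)\ge c_0e^{-c_1|t|^p}\quad(t\in\mathbb R),\qquad v:=\Big(\int t^2h(t)\,dt\Big)^{1/2}<\infty.
\end{equation}
Some statements also require, for a given $q>0$, that
\begin{equation}\label{T}
A:=\int e^{\lambda|t|^q}h(t)\,dt<\infty\quad\text{for some }\lambda>0.
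\end{equation}
The densities with $p$--tails of \cite{ace} are symmetric, obey the lower bound in \eqref{H}, and satisfy $\int_x^\infty h\le d_0e^{-d_1x^q}$ for large $x$ and some $q\in(0,p]$. They therefore satisfy \eqref{H} and \eqref{T}. The $p$--exponential density $h_p(t)\propto e^{-|t|^p/p}$ satisfies both with $q=p$.

\medskip
{\em Outline.} Section \ref{sec:series} contains the statements and Section \ref{sec:disc} a brief discussion. The upper and lower bounds are proved in Section \ref{sec:proof}. The two applications, which are not needed for these bounds, are proved in the Appendix.

\section{Series priors}\label{sec:series}

We identify functions in $L^2[0,1]$ with their coefficient sequences in an orthonormal basis. In the white noise model one then observes
\[
X_k=f_{0,k}+\xi_k/\sqrt n,\qquad k\ge1,
\]
with independent standard normal $\xi_k$. Expectation under this law is written $E_{f_0}$. The likelihood ratio of $f\in\ell^2$ to $f_0$ is
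\[
R_f=\exp\Big\{\sqrt n\sum_{k\ge1}(f_k-f_{0,k})\xi_k-\frac n2\|f-f_0\|_2^2\Big\}.
\]
For a prior $\Pi$ on $\ell^2$ and $\rho\in(0,1]$, the $\rho$--posterior is
\[
\Pi_\rho[B\given X]=\frac{\int_BR_f^\rho\,d\Pi(f)}{\int R_f^\rho\,d\Pi(f)}.
\]
It is called tempered if $\rho<1$, and is the standard posterior if $\rho=1$.

\medskip
{\em The prior.} For $\al>0$ and independent variables $\zeta_k$ with density $h$, let $\Pi$ be the law of
\begin{equation}\label{prior}
f_k=\si_k\zeta_k,\qquad \si_k=k^{-1/2-\al}.
\end{equation}
Under \eqref{H}, $f\in\ell^2$ almost surely.

\medskip
{\em Smoothness class and rate.} For $\be,L>0$, set
\[
\cF^\be(L)=\{f:\ |f_k|\le Lk^{-1/2-\be}\text{ for all }k\},\qquad
\veps_n=\begin{cases}
n^{-\frac{\be}{1+2\be+p(\al-\be)}},&\al>\be,\\[2pt]
n^{-\frac{\al}{1+2\al}},&\al\le\be.
\end{cases}
\]
The two expressions agree at $\al=\be$, and $n\veps_n^2$ is always a positive power of $n$.

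\subsection{Contraction rate for a fixed tail index}

\begin{thm}[Upper bound]\label{thm:up}
Let $p,\al,\be,L>0$ and $\rho\in(0,1)$. Let $\Pi$ be the prior \eqref{prior}, with $h$ satisfying \eqref{H}. There is $M>0$ such that, for all $n\ge1$ and $f_0\in\cF^\be(L)$,
\[
E_{f_0}\Pi_\rho\big[\|f-f_0\|_2>M\veps_n\given X\big]\le e^{-n\veps_n^2}.
\]
\end{thm}

This contains Theorem 1 of \cite{ace}, which asserts that the left side tends to zero when $h$ has $p$--tails. For $\al>\be$, the exponent of $\veps_n$ approaches the minimax one as $p\to0$. The next result shows that the remaining gap is real.

\begin{thm}[Lower bound]\label{thm:low}
Let $p,L>0$ and $\al>\be>0$. Let $\Pi$ be the prior \eqref{prior}, with $h$ satisfying \eqref{H}, and \eqref{T} for $q=p$. Take $f_{0,k}=Lk^{-1/2-\be}$. There is $m>0$ such that, for large $n$ and all $\rho\in(0,1]$,
\[
E_{f_0}\Pi_\rho\big[\|f-f_0\|_2<m\veps_n\given X\big]\le e^{-n\veps_n^2}.
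\]
\end{thm}

Taking $h=h_p$ and $p\le1$ gives Theorem 2 of \cite{ace}. Both theorems are proved in Section \ref{sec:proof}.

\subsection{Varying tails and standard posteriors}

Now let $f_k=\si_k\zeta_k$, where the $\si_k>0$ are arbitrary and the $\zeta_k$ are independent with densities $h_{p_k}$, $0<p_k\le1$. Following \cite{ace}, put $r_k=k^{-1/2-\be}/\si_k$, $z_k=r_k^{p_k}/p_k$ and $N_\be=\lfloor n^{1/(1+2\be)}\rfloor$. The symbol $\lesssim$ hides a constant independent of $n$.

\begin{thm}[Adaptation]\label{thm:var}
Let $\be,L>0$, $f_0\in\cF^\be(L)$ and $\rho\in(0,1)$. For the prior just described, suppose that $r_k^{p_k}\ge2$ for large $k$, and that $\sum_{k\le N_\be}z_k\lesssim N_\be\log^\eta n$ for some $\eta\ge1$ and large $n$. Then, for $M$ large enough,
\[
E_{f_0}\Pi_\rho\big[\|f-f_0\|_2>Mn^{-\frac\be{1+2\be}}\log^{\eta/2}n\given X\big]\to0.
\]
\end{thm}

This contains Theorem 3 of \cite{ace}, which assumes in addition that $r_k^{p_k}\ge8$ for large $k$ and $\sum_ke^{-z_k/4}<\infty$, and is stated with a logarithmic exponent above $2\eta$. The last result returns to a fixed tail index.

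\begin{thm}[Standard posterior]\label{thm:one}
Let $p,\al,\be,L>0$ and $f_0\in\cF^\be(L)$. Let $\Pi$ be the prior \eqref{prior}, with $h$ satisfying \eqref{H}, and \eqref{T} for some $q>0$. Then, for $M$ large enough,
\[
E_{f_0}\Pi_1\big[\|f-f_0\|_2>M\veps_n\given X\big]\to0.
\]
\end{thm}

The supplement of \cite{ace} proves this for the Laplace density with $\al>\be$, and anticipates it for other $p$. Earlier results on standard posteriors concern $h=h_p$ with $1\le p\le2$ \cite{adh}, or priors that do not oversmooth \cite{cn}.

\section{Discussion}\label{sec:disc}

The integral $Z$ carries essentially the same information as the prior mass of balls. If $B_r$ is the ball of radius $r$ around $f_0$, then $e^{-nr^2}\Pi[B_r]\le Z\le\Pi[B_r]+e^{-nr^2}$. Its advantages are that it factorises, and that it directly bounds the mean of the reciprocal of the denominator in Bayes' formula.

The proof also separates the roles of the two tail conditions. The lower bound on $h$ gives the rate $\veps_n$. For tempered posteriors, an exponential upper bound on the tails serves only to show that this rate cannot be improved. We do not treat the neural network priors of \cite{ace}, which are studied there in a different model.

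\section{Proofs of Theorems \ref{thm:up} and \ref{thm:low}}\label{sec:proof}

\subsection{The upper bound}

\begin{lem}\label{lem:post}
For any prior $\Pi$ on $\ell^2$, any $f_0\in\ell^2$, any $\rho\in(0,1]$ and any Borel set $B$,
\[
\big(E_{f_0}\Pi_\rho[B\given X]\big)^2\le\frac1Z\int_Be^{-\rho(1-\rho)n\|f-f_0\|_2^2/2}\,d\Pi(f)\le\frac{\Pi[B]}Z.
\]
\end{lem}

\begin{proof}
Put $w_f=e^{-n\|f-f_0\|_2^2}\le1$. The Gaussian moment generating function gives $E_{f_0}R_f^s=w_f^{s(1-s)/2}$ for real $s$. In particular $E_{f_0}R_f^{-\rho}\le1/w_f$. Write $S_B=\int_BR_f^\rho\,d\Pi$ and $S=S_{\ell^2}$. By Cauchy--Schwarz,
\[
Z^2=\Big(\int w_f\,d\Pi\Big)^2\le S\int w_f^2R_f^{-\rho}\,d\Pi.
\]
Dividing by $SZ^2$ and taking expectations gives $E_{f_0}[1/S]\le1/Z$. Since $S_B/S\le1$, Cauchy--Schwarz again yields
\[
\big(E_{f_0}[S_B/S]\big)^2\le\big(E_{f_0}\sqrt{S_B/S}\,\big)^2\le E_{f_0}[1/S]\,E_{f_0}[S_B]\le\frac1Z\int_Bw_f^{\rho(1-\rho)/2}\,d\Pi.\qedhere
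\]
\end{proof}

\begin{lem}\label{lem:Z}
Let $\al\ge\be$, and let $\Pi$ be the prior \eqref{prior} with $h$ satisfying \eqref{H}. There is $C>0$ such that $Z\ge e^{-Cn\veps_n^2}$ for all $n\ge1$ and $f_0\in\cF^\be(L)$.
\end{lem}

\begin{proof}
Set $a=p(\al-\be)\ge0$ and $N=\lceil n^{1/(1+2\be+a)}\rceil$, so that
\begin{equation}\label{N}
nN^{-2\be}\le n\veps_n^2\le N^{1+a}\le2^{1+a}n\veps_n^2.
\end{equation}
By independence, $Z=\prod_kZ_k$ with $Z_k=Ee^{-n(\si_k\zeta_k-f_{0,k})^2}$. For every $k$, Jensen's inequality gives
\begin{equation}\label{jensen}
-\log Z_k\le nE(\si_k\zeta_k-f_{0,k})^2\le(v+L)^2\,nk^{-1-2\be}.
\end{equation}
The sum of these bounds over $k>N$ is $\lesssim nN^{-2\be}\le N^{1+a}$.

For $k\le N$, restrict the expectation to the event $0\le\si_k\zeta_k-f_{0,k}\le\si_N$. This places $\zeta_k$ in an interval of length $\si_N/\si_k\le1$, on which $|\zeta_k|\le(L+1)N^{\al-\be}$. Also, $n\si_N^2\le nN^{-1-2\be}\le N^a$. Hence, by \eqref{H},
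\[
Z_k\ge c_0\,(k/N)^{\al+1/2}\exp\big\{-N^a-c_1(L+1)^pN^a\big\}.
\]
As $\prod_{k\le N}(k/N)=N!/N^N\ge e^{-N}$, the sum of $-\log Z_k$ over $k\le N$ is also $\lesssim N^{1+a}$. The claim follows from \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
If $\be>\al$, replacing $\be$ by $\al$ enlarges $\cF^\be(L)$ and leaves $\veps_n$ unchanged. We may thus assume $\al\ge\be$. The two lemmas give
\[
\big(E_{f_0}\Pi_\rho[\|f-f_0\|_2>M\veps_n\given X]\big)^2\le\exp\big\{\big(C-\rho(1-\rho)M^2/2\big)n\veps_n^2\big\}.
\]
Take $M^2=(2C+4)/(\rho(1-\rho))$.
\end{proof}

\subsection{The lower bound}

To be close to $f_0$, a prior draw needs many large $\zeta_k$ at frequencies just above $N$, which is unlikely.

\begin{proof}[Proof of Theorem \ref{thm:low}]
Keep $a,N,C$ from Lemma \ref{lem:Z} and its proof, and note that now $a>0$. With $\lambda$ as in \eqref{T}, set
\[
c=\frac\lambda4\Big(\frac L2\Big)^p,\qquad D=\Big\lceil\frac{C+2}c\Big\rceil,\qquad K=DN,\qquad u=\frac{f_{0,2K}}2,
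\]
and let $B=\{f:\|f-f_0\|_2^2<Ku^2/2\}$. If $f\in B$, fewer than $K/2$ indices satisfy $|f_k-f_{0,k}|\ge u$. So at least $K/2$ indices $k\in(K,2K]$ satisfy $f_k\ge f_{0,k}/2$, and hence $\zeta_k\ge(L/2)K^{\al-\be}$. By Markov's inequality and \eqref{T},
\[
\Pi[B]\le P\Big[\lambda\sum_{K<k\le2K}|\zeta_k|^p\ge2cK^{1+a}\Big]\le A^Ke^{-2cK^{1+a}}\le e^{-cK^{1+a}}
\]
for large $n$, because $a>0$. By \eqref{N}, $cK^{1+a}\ge cDN^{1+a}\ge(C+2)n\veps_n^2$. The two lemmas now give
\[
\big(E_{f_0}\Pi_\rho[B\given X]\big)^2\le\Pi[B]/Z\le e^{-2n\veps_n^2}.
\]
Finally, the radius of $B$ is $(L/4)(2DN)^{-\be}\ge m\veps_n$, where $m=(L/4)(4D)^{-\be}$.
\end{proof}

\appendix
\section{Remaining proofs}

\subsection{Proof of Theorem \ref{thm:var}}

We first check that, for every $p>0$,
\begin{equation}\label{hp}
h_p(t)\ge\tfrac14e^{-|t|^p/p},\qquad\int t^2h_p(t)\,dt\le4^{1/p}.
\end{equation}
The inequality $e^x\ge2x$ at $x=p\log|t|$ gives $e^{-|t|^p/p}\le\min(1,t^{-2})$. The normalising constant of $h_p$ is therefore at most $4$. The inequality $x\le(3/e)e^{x/3}$ at $x=|t|^p$ gives $t^2\le(9/e^2)^{1/p}e^{2|t|^p/(3p)}$. By scaling, $\int e^{2|t|^p/(3p)}h_p(t)\,dt=3^{1/p}$. Since $27/e^2<4$, this proves \eqref{hp}.

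For large $k$ we have $r_k^2\ge4^{1/p_k}$, so that $E(\si_k\zeta_k)^2\le k^{-1-2\be}$ and $\si_k\le1$. Thus the prior is carried by $\ell^2$, the sequence $(\si_k)$ is bounded, and \eqref{jensen} holds for large $k$ with $v=1$. For large $n$, the sum of $-\log Z_k$ over $k>N_\be$ is then $\lesssim nN_\be^{-2\be}\lesssim N_\be$.

For $k\le N_\be$, restrict $Z_k$ to the event $0\le\si_k\zeta_k-f_{0,k}\le n^{-1/2}$. As $n^{-1/2}\le k^{-1/2-\be}$, we have $|\zeta_k|\le(L+1)r_k$ on this event. By \eqref{hp} and $p_k\le1$,
\[
Z_k\ge\frac{e^{-1-(L+1)z_k}}{4\si_k\sqrt n}.
\]
Altogether, $-\log Z\lesssim N_\be\log n+\sum_{k\le N_\be}z_k\lesssim n^{1/(1+2\be)}\log^\eta n$. Lemma \ref{lem:post} concludes, as for Theorem \ref{thm:up}.\qed

\subsection{Proof of Theorem \ref{thm:one}}

We may again assume $\al\ge\be$. As in \cite{cn,ac}, we use that the posterior is the product of the coordinate posteriors. Let $Q$ be the joint law of $X$, generated under $f_0$, and of a draw $f$ from $\Pi_1[\,\cdot\given X]$. Under $Q$ the pairs $(X_k,f_k)$ are independent. We must show that $\|f-f_0\|_2^2\lesssim\veps_n^2$ with $Q$--probability tending to one. We split the frequencies at $d=\lceil n\veps_n^2\rceil$. Since $\veps_n\ge n^{-\be/(1+2\be)}$,
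\begin{equation}\label{d}
d\ge n^{1/(1+2\be)},\qquad d^{-2\al}\le d^{-2\be}\le\veps_n^2.
\end{equation}

{\em Low frequencies.} Write $|g|^2=\sum_{k\le d}g_k^2$. The event $|\xi|^2\le2d$ has probability tending to one. On it, $n|X-f|^2/2\le2d+n\|f-f_0\|_2^2$, so Lemma \ref{lem:Z} gives
\[
\int e^{-n|X-f|^2/2}\,d\Pi(f)\ge e^{-2d}Z\ge e^{-(C+2)d}.
\]
Bayes' formula for the first $d$ coordinates then yields
\[
\Pi_1\big[n|X-f|^2>2(C+3)d\given X\big]\le e^{-d}.
\]
As $n|X-f_0|^2=|\xi|^2$, it follows that $|f-f_0|^2\le4(C+4)d/n\lesssim\veps_n^2$ with $Q$--probability tending to one.

\medskip
{\em High frequencies.} Let $k>d$. By \eqref{jensen} and \eqref{d}, $Z_k\ge e^{-(v+L)^2}$. Apply Lemma \ref{lem:post} with $\rho=1$ to the prior obtained from $\Pi$ by fixing $f_j=f_{0,j}$ for all $j\ne k$. This leaves the posterior of $f_k$ unchanged and replaces $Z$ by $Z_k$. Hence
\[
Q\big[|f_k|>\si_kt\big]\le e^{(v+L)^2/2}\,P\big[|\zeta_1|>t\big]^{1/2}\lesssim e^{-\lambda t^q/2},\qquad t>0.
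\]
Integrating in $t$ gives $E_Qf_k^2\lesssim\si_k^2$ and $E_Qf_k^4\lesssim\si_k^4$, uniformly in $k>d$. By independence and \eqref{d}, the sum $T=\sum_{k>d}f_k^2$ satisfies
\[
E_QT\lesssim d^{-2\al}\le\veps_n^2,\qquad\operatorname{Var}_QT\lesssim d^{-1-4\al}\le\veps_n^4/d.
\]
Chebyshev's inequality gives $Q[T>E_QT+\veps_n^2]\lesssim1/d\to0$. Since also $\sum_{k>d}f_{0,k}^2\lesssim d^{-2\be}\le\veps_n^2$, the proof is complete.\qed

\end{document}
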